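\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\cX{\mathcal X}
\def\fq{{\mathbb F}_q}
\def\fqq{{\mathbb F}_{q^4}}
\def\Aut{{\rm Aut}}
\def\Sp{{\rm Sp}}

\begin{document}

\title[Tame quotient curves of the Suzuki curve]{Tame quotient curves of the
Deligne-Lusztig curve of Suzuki type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giulietti, Korchm\'aros and Torres [2002, arXiv:math/0206311] found the genera
and plane equations of all tame quotients of the Deligne-Lusztig curve of Suzuki
type. We obtain their three families from a single short computation, and we
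correct a constant in the third equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $q_0=2^s$ with $s\ge 1$, and let $q=2q_0^2$. The non-singular model $\cX$
over $\fq$ of the plane curve $Y^q+Y=X^{q_0}(X^q+X)$ is known as the
Deligne-Lusztig curve of Suzuki type, or DLS-curve; see \cite{dl}, \cite{hs},
\cite{henn}. Its genus is $q_0(q-1)$, and the Suzuki group $\cS z(q)$ is its full
automorphism group. A quotient $\cX_\cU$ of $\cX$ by a subgroup $\cU$ of
$\cS z(q)$ is called tame when $\cU$ has odd order. Giulietti, Korchm\'aros and
Torres \cite[Theorem 1.1]{gkt} described all tame quotients by means of the
polynomials
\begin{align*}
G^-(X)&=1+\sum_{i=0}^{s-1}X^{2^i(2q_0+1)-(q_0+1)}(1+X)^{2^i},\\
G^+(X)&=1+\sum_{i=0}^{s-1}X^{2^iq_0}(1+X)^{2^i(q_0+1)-q_0}+X^{q/2}.
\end{align*}
This paper gives a short proof of their result, in the following form.

\begin{theorem}\label{t1}
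The orders of the subgroups of odd order of $\Aut(\cX)$ are precisely the
divisors of $q-1$, of $q+2q_0+1$ and of $q-2q_0+1$. Let $\cU$ be such a subgroup,
of order $r$.
\begin{itemize}
\item[I)] If $r\mid q-1$, then $\cX_\cU$ has genus $\frac{q-1}{r}q_0$ and is a
non-singular model over $\fq$ of
$$
Y^{(q-1)/r}G^-(X)=(X^{q_0}+1)(Y^{2(q-1)/r}+X^{q-1}).
$$
\item[II)] If $r\mid q+2q_0+1$, then $\cX_\cU$ has genus
$\frac{q+2q_0+1}{r}(q_0-1)+1$ and is a non-singular model over $\fqq$ of
$$
Y^{(q+2q_0+1)/r}G^+(X)=X^{q+2q_0+1}+Y^{2(q+2q_0+1)/r}.
$$
\item[III)] If $r\mid q-2q_0+1$, then $\cX_\cU$ has genus
$\frac{q-2q_0+1}{r}(q_0+1)-1$ and is a non-singular model over $\fqq$ of
$$
Y^{(q-2q_0+1)/r}G^-(X)=(X^{q-2q_0+1}+Y^{2(q-2q_0+1)/r})(X^{q_0-1}+X^{2q_0-1}).
$$
\end{itemize}
\end{theorem}

This differs from the statement in \cite{gkt} in one respect. There the left-hand
side of III) is multiplied by
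\begin{equation}\label{b}
b=\lambda^{q_0}+\lambda^{q_0-1}+\lambda^{-q_0}+\lambda^{-q_0+1},
\end{equation}
where $\lambda\in\fqq$ has order $q-2q_0+1$. For $q=8$ we have $b=1$, and the two
statements agree. For $q\ge 32$ the factor $b$ must be deleted, since the
equation containing it never defines a curve of the stated genus. This is shown
in Section \ref{constant}, which is not needed for Theorem \ref{t1}. We refer
throughout to the arXiv version \cite{gkt}, and have not compared it with the
journal version \cite{gkt2}.

The proof in \cite{gkt} embeds $\cX$ in $\mathbf P^4$, diagonalises a cyclic
group explicitly and projects to a plane. In each of the three cases, the
equation of the image is then reconstructed from intersection divisors, local
expansions, and the roots of $G^\pm$. We keep the plan of diagonalising, as well
as the plane models, but none of these computations is required. We write $\cX$
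as a matrix equation which is compatible with the action of $\Sp_4$. By the
Lang-Steinberg theorem, the three cases then amount to three orderings of the
entries of one vector. For each ordering, a few multiplications show that $\cX$
is a Kummer cover of the same hyperelliptic curve
\begin{equation}\label{hyp}
u^2+u=T^{q_0+1}+T^{2q_0+1}.
\end{equation}
The plane equations are traces down to the $T$-line, the polynomials $G^\pm$
appear as telescoping sums, and the genera come from Kummer theory. In
particular, the quotients by the three maximal subgroups of odd order are all
isomorphic over $\fqq$ to the curve \eqref{hyp}.

The tools of Sections \ref{prel} and \ref{dls} are known. The matrix equation
expresses the polarity of Tits \cite{tits}, and it was used to describe $\cX$ by
Kane \cite[Section 4]{kane} and by Eid and Duursma \cite[Sections 2 and 3]{ed}.
Its entries are the functions of Hansen and Stichtenoth \cite{hs}. Twisting by an
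element of the Weyl group is the usual way to treat a non-split torus, see
\cite{dl}, \cite{mt}. For the Hermitian curve, a model on which a Singer group
acts diagonally was used in \cite{ckt}. Our contribution is to apply the twist to
the matrix equation, and the resulting computation in Section \ref{quot}.

\section{Preliminary results on the groups $\cS z(q)$ and $\Sp_4$}\label{prel}

Let $K$ be the algebraic closure of $\fq$. If $M$ is a matrix or a vector, then
$M^{(j)}$ is obtained by raising each entry to the $j$-th power. We need two
classical results. The first is part of Suzuki's list of subgroups
\cite[Theorem 9]{suzuki}, see also \cite[Chapter XI.3]{hb}. The second is the
Lang-Steinberg theorem \cite[Theorem 21.7]{mt}.

\begin{result}\label{suz}
The group $\cS z(q)$ has cyclic subgroups of the pairwise coprime orders $q-1$,
$q+2q_0+1$, $q-2q_0+1$, and each subgroup of odd order is conjugate to a subgroup
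of one of these three. Hence subgroups of the same odd order are conjugate.
\end{result}

\begin{result}\label{lang}
Let $F$ be an endomorphism of a connected linear algebraic group over $K$ such
that some power of $F$ is a Frobenius map. Then every element of the group has
the form $\gamma^{-1}F(\gamma)$.
\end{result}

Let $E_{ij}$ be the $4\times 4$ matrix units, and let
$J=E_{14}+E_{23}+E_{32}+E_{41}$. The connected group
$\Sp_4(K)=\{\gamma\mid \gamma J\gamma^{\top}=J\}$ is generated by $J$ together
with the simple root elements
$$
\alpha_a=I+a(E_{12}+E_{34}),\qquad \beta_a=I+aE_{23}\qquad (a\in K).
$$
For $t,x,y,z,w$ in a field containing $K$, put
$$
N=N(t,x,y,z,w)=\begin{pmatrix}y&x&t&0\\ z&y&0&t\\ w&0&y&x\\ 0&w&z&y\end{pmatrix},
\qquad \bar N=\begin{pmatrix}t\\ x\\ z\\ w\end{pmatrix}.
$$
Then $N^2=(y^2+xz+tw)I$. Conjugation by $\alpha_a$, $\beta_a$ and $J$ gives
matrices of the same shape, with $(t,x,y,z,w)$ replaced respectively by
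$$
(t,\,x+a^2z,\,y+az,\,z,\,w),\qquad (t+ax,\,x,\,y,\,z+aw,\,w),\qquad (w,z,y,x,t).
$$
So $\Sp_4(K)$ acts linearly on these matrices, and
$$
\overline{\gamma N\gamma^{-1}}=\rho(\gamma)\bar N,
$$
where $\rho$ is an endomorphism of the algebraic group $\Sp_4(K)$ with
$\rho(\alpha_a)=\beta_{a^2}$, $\rho(\beta_a)=\alpha_a$ and $\rho(J)=J$. Define
$F(\gamma)=\rho(\gamma)^{(q_0)}$. Then $F^2(\gamma)=\gamma^{(q)}$, because this
holds for the generators.

\begin{lemma}\label{twist}
For every permutation matrix $\sigma\in\Sp_4(K)$ there is $\gamma\in\Sp_4(\fqq)$
such that $F(\gamma)=\gamma\sigma$.
\end{lemma}

\begin{proof}
Result \ref{lang} provides such a $\gamma$ in $\Sp_4(K)$. Conjugation by $\sigma$
permutes the off-diagonal entries of $N$, so $F(\sigma)=\rho(\sigma)$ is a
permutation matrix. Hence $\gamma^{(q)}=F^2(\gamma)=\gamma\tau$ for the
permutation matrix $\tau=\sigma F(\sigma)$. The permutation matrices in
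$\Sp_4(K)$ are those commuting with $J$, and they form a dihedral group of order
$8$. Therefore $\gamma^{(q^4)}=\gamma\tau^4=\gamma$.
\end{proof}

\section{Preliminary results on the DLS-curve}\label{dls}

For the following facts see \cite{hs}, \cite{henn} and
\cite[Section 12.2]{hkt}.

\begin{result}\label{aut}
The curve $\cX$ has genus $q_0(q-1)$. Its automorphism group over $K$ is
isomorphic to $\cS z(q)$, and all automorphisms are defined over $\fq$.
\end{result}

The three cases of Theorem \ref{t1} will be treated together. The table below
fixes, for each case, an integer $n$, a field $k$, and an ordering $(A,B,C,D)$ of
the $q_0$-th powers of four functions $t,x,z,w$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
 & n & k & (A,B,C,D)\\
\hline
\text{I} & q-1 & \fq & (t^{q_0},x^{q_0},z^{q_0},w^{q_0})\\
\text{II} & q+2q_0+1 & \fqq & (w^{q_0},x^{q_0},z^{q_0},t^{q_0})\\
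\text{III} & q-2q_0+1 & \fqq & (t^{q_0},z^{q_0},x^{q_0},w^{q_0})\\
\hline
\end{array}
$$

\begin{proposition}\label{coord}
In each case there are non-constant functions $t,x,z,w$ which generate $k(\cX)$
over $k$ and satisfy $xz+tw=1$ as well as
\begin{align}
A+Bx+Ct&=0,\label{r1}\\
Az+B+Dt&=0,\label{r2}\\
Bw+Cz+D&=0.\label{r4}
\end{align}
\end{proposition}

\begin{proof}
Write $\fq(\cX)=\fq(\xi,\eta)$ with $\eta^q+\eta=\xi^{q_0}(\xi^q+\xi)$, and set
$\zeta=\xi^{2q_0+1}+\eta^{2q_0}$, $\omega=\eta^2+\xi\zeta$. Then
\begin{equation}\label{base}
\zeta^{q_0}=\xi^{q+q_0}+\eta^q=\xi^{q_0+1}+\eta,\qquad
\omega^{q_0}=\eta^{2q_0}+\xi^{q_0}\zeta^{q_0}=\zeta+\xi^{q_0}\eta.
\end{equation}
By these relations, the valuations of $1,\xi,\eta,\zeta,\omega$ at a pole of
$\xi$ are proportional to $0$, $q$, $q+q_0$, $q+2q_0$, $q+2q_0+1$. Thus the five
functions are linearly independent over $K$.

The matrix $N_0=N(1,\xi,\eta,\zeta,\omega)$ satisfies
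$$
N_0^2=0,\qquad N_0\bar N_0^{(q_0)}=0.
$$
Indeed, the first two rows of the second equation are \eqref{base}, and the last
two rows of $N_0$ are obtained from the first two on multiplying by
$\left(\begin{smallmatrix}\eta&\xi\\ \zeta&\eta\end{smallmatrix}\right)$.

Let $\sigma\in\Sp_4(K)$ be the matrix of the identity permutation, of $(1\,4)$ or
of $(2\,3)$ in case I, II or III, respectively. Choose $\gamma\in\Sp_4(k)$ with
$F(\gamma)=\gamma\sigma$, taking $\gamma=I$ in case I and using Lemma \ref{twist}
otherwise. For $N_1=\gamma^{-1}N_0\gamma$ we have $N_1^2=0$ and
$$
N_1\sigma\bar N_1^{(q_0)}
=\gamma^{-1}N_0\,\gamma\sigma F(\gamma)^{-1}\bar N_0^{(q_0)}
=\gamma^{-1}N_0\bar N_0^{(q_0)}=0.
$$
The five coordinates of $N_1$ form another basis of the $k$-span of
$1,\xi,\eta,\zeta,\omega$. So we may divide $N_1$ by its diagonal entry, which
gives a matrix $N=N(t,x,1,z,w)$ with $t,x,z,w$ non-constant and generating
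$k(\cX)$. The equations for $N_1$ are homogeneous, so they hold for $N$. Now
$N^2=0$ means $xz+tw=1$, while \eqref{r1}--\eqref{r4} are rows $1$, $2$ and $4$
of $N\sigma\bar N^{(q_0)}=0$.
\end{proof}

\section{Quotient curves arising from subgroups of odd order}\label{quot}

Fix one of the three cases, and take $t,x,z,w$ as in Proposition \ref{coord}. Put
$T=xz$ and $S=T^{q_0}$. Whichever the ordering,
$$
tw=1+T,\qquad BC=S,\qquad AD=1+S.
$$
We shall work with the four monomials
$$
u=BDx,\qquad u'=ACz,\qquad e=B^2xw,\qquad e'=C^2zt.
$$

\begin{lemma}\label{quadr}
We have $u'=u+1$, $e=u+ST$ and $e'=e+1$. Moreover,
\begin{equation}\label{as}
u^2+u=T^{q_0+1}(1+T)^{q_0},\qquad e^2+e=T^{2q_0+1}(1+T).
\end{equation}
\end{lemma}

\begin{proof}
Adding $D$ times \eqref{r1} to $C$ times \eqref{r2} gives $u+u'=AD+BC=1$.
Multiplying \eqref{r4} by $Bx$ gives $e=u+ST$, and multiplying \eqref{r1} by $Cz$
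gives $e'=u'+ST=e+1$. The left-hand sides in \eqref{as} are therefore
$uu'=TS(1+S)$ and $ee'=S^2T(1+T)$.
\end{proof}

The remaining notation is collected in a second table.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
 & (f,h) & R & \Phi(T)\\
\hline
\text{I} & (e,u') & TS(1+S) & G^-(T)/(T^{q_0}+1)\\
\text{II} & (e,u) & 1+S & G^+(T)\\
\text{III} & (e',u) & S^2(1+S) & G^-(T)/(T^{q_0-1}+T^{2q_0-1})\\
\hline
\end{array}
$$

\begin{proposition}\label{key}
In each case,
\begin{equation}\label{main}
x^n=\frac{f^{q_0}h}{R},\qquad x^n+z^n=\Phi(T).
\end{equation}
\end{proposition}

\begin{proof}
The first equation is obtained by multiplying monomials:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{rlll}
\text{I)} & e^{q_0}u' &=x^q(xw)^{q_0}\cdot (tz)^{q_0}z &=x^{q-1}\,TS(1+S),\\
\text{II)} & e^{q_0}u &=x^q(xw)^{q_0}\cdot (xt)^{q_0}x &=x^{q+2q_0+1}(1+S),\\
\text{III)} & e'^{\,q_0}u &=x^q(zt)^{q_0}\cdot (zw)^{q_0}x
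 &=x^{q-2q_0+1}S^2(1+S).
\end{array}
$$
Interchanging $x$ with $z$ and $t$ with $w$ in these monomials interchanges $u$
with $u'$ and $e$ with $e'$. Hence $Rz^n=(f^{q_0}+1)(h+1)$, and
\begin{equation}\label{trace}
R(x^n+z^n)=f^{q_0}+h+1.
\end{equation}
To evaluate the right-hand side we use the identity
$a^{q_0}+a=\sum_{i=0}^{s-1}(a^2+a)^{2^i}$. In cases I and III it equals
$$
e^{q_0}+u=ST+(e^{q_0}+e)
=T^{q_0+1}+\sum_{i=0}^{s-1}\big(T^{2q_0+1}(1+T)\big)^{2^i}=T^{q_0+1}G^-(T).
$$
In case II put $v=u+S$, so that $v^2+v=T^{q_0}(1+T)^{q_0+1}$ and $e=v+S(1+T)$.
The right-hand side of \eqref{trace} is then
$$
e^{q_0}+u+1=(v^{q_0}+v)+(1+S)(1+T^{q/2})=(1+S)G^+(T).
$$
Division by $R$, which is non-zero because $xz\ne0$ and $tw\ne 0$, completes the
proof.
\end{proof}

\begin{corollary}\label{gen}
The function $T$ is non-constant, $k(T,x^n)=k(T,u)$, and $k(\cX)=k(T,x)$.
\end{corollary}

\begin{proof}
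If $T$ were constant, then so would be $u$ and $e$ by \eqref{as}, and $x$ by
\eqref{main}. Thus $T$ is non-constant, and $\Phi(T)\neq 0$ as $G^\pm(0)=1$. By
\eqref{trace} we have $f^{q_0}=R\,\Phi(T)+h+1$, whence
\begin{equation}\label{lin}
x^n=\Phi(T)\,h+\frac{TS(1+S)}{R}.
\end{equation}
Since $h$ is $u$ or $u+1$, this gives $k(T,x^n)=k(T,u)$. Consequently $k(T,x)$
contains $z=T/x$, $B$ and $e$. It then also contains $w=e/(B^2x)$ and
$t=(1+T)/w$.
\end{proof}

Let $H=K(T,u)$. By \eqref{as} this is the function field of the Artin-Schreier
curve \eqref{hyp}. So $[H:K(T)]=2$, the genus of $H$ is $q_0$, and $T$ has a
unique pole $P_\infty$ in $H$, of order $2$; see \cite[III.7.8]{sti}.

\begin{proposition}\label{kummer}
The extension $K(\cX)|H$ is cyclic of degree $n$. It is totally ramified at
$\kappa$ places and unramified elsewhere, where $\kappa=2,0,4$ in case
{\rm I, II, III}, respectively.
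\end{proposition}

\begin{proof}
Since $K(\cX)=H(x)$ with $x^n\in H$ and $n$ odd, the extension is cyclic of some
degree $d$ dividing $n$. We compute the divisor of $x^n$ in $H$. For
$i,j\in\{0,1\}$ let $P_{ij}$ be the place where $T=i$ and $u=j$. It has local
parameter $T+i$. By \eqref{as} and \eqref{main}, only these four places and
$P_\infty$ can occur. At $P_{ij}$ exactly one of $u,u'$ and exactly one of $e,e'$
vanishes, and $e$ takes the value $i+j$. So \eqref{as} gives the first four rows
of the following table of valuations, and \eqref{main} gives the others.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|ccccc|}
\hline
 & P_{00} & P_{01} & P_{10} & P_{11} & P_\infty\\
\hline
u & q_0+1 & 0 & q_0 & 0 & -2q_0-1\\
u' & 0 & q_0+1 & 0 & q_0 & -2q_0-1\\
e & 2q_0+1 & 0 & 0 & 1 & -2q_0-2\\
e' & 0 & 2q_0+1 & 1 & 0 & -2q_0-2\\
\hline
x^n\ \text{in case I} & n & 0 & -q_0 & q_0 & -n\\
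x^n\ \text{in case II} & n & 0 & 0 & 0 & -n\\
x^n\ \text{in case III} & 1-q_0 & n+q_0-1 & q_0 & -q_0 & -n\\
\hline
\end{array}
$$
In case III we have $n=2q_0(q_0-1)+1$. Thus in each case $\kappa$ valuations of
$x^n$ are prime to $n$, and all others are divisible by $n$. By Kummer theory
\cite[III.7.3]{sti}, the former places have ramification index $n$ and the latter
are unramified. This gives $d=n$ in cases I and III. In case II the Hurwitz genus
formula reads $d(q_0-1)=q_0(q-1)-1=n(q_0-1)$, and again $d=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The first assertion follows from Results \ref{suz} and \ref{aut}. Let $\cU$ have
order $r$, where $n=rm$. By the same results, $\cU$ is conjugate under an
$\fq$-automorphism of $\cX$ to the subgroup of order $r$ of the Galois group of
$K(\cX)|H$. So we may assume that $\cU$ is this subgroup.

Then $K(\cX_\cU)$ has degree $m$ over $H$. By Proposition \ref{kummer} and the
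Hurwitz genus formula, its genus $g$ satisfies
$$
2g-2=m(2q_0-2)+\kappa(m-1).
$$
For $\kappa=2,0,4$ we get $g=mq_0$, $m(q_0-1)+1$, $m(q_0+1)-1$, as claimed.

The group $\cU$ fixes $X=T$ and $Y=x^r$, and $k(\cX)=k(T,x)$ has degree at most
$r$ over $k(X,Y)$. Hence $k(\cX_\cU)=k(X,Y)$. As $x^n=Y^m$ and $z^n=X^n/Y^m$, the
second equation in \eqref{main} becomes
$$
Y^m\,\Phi(X)=Y^{2m}+X^n.
$$
Clearing the denominator of $\Phi$ yields the equation in I), II) or III). This
equation is absolutely irreducible. Indeed, its degree in $Y$ is
$2m=[K(X,Y):K(X)]$, and its coefficients have no common factor in $K[X]$: in case
II it is monic in $Y$, and in the other cases $G^-(0)=G^-(1)=1$.
\end{proof}

\section{The constant in the equation for divisors of $q-2q_0+1$}\label{constant}

We keep the notation of case III, and let $b$ be as in \eqref{b}. The equation
printed in \cite[Theorem 1.1 III)]{gkt} is obtained by clearing the denominator in
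\begin{equation}\label{old}
b\,Y^m\Phi(X)=Y^{2m}+X^n .
\end{equation}

\begin{proposition}\label{wrong}
If $q=8$, then $b=1$. If $q\ge 32$, then for no divisor $m$ of $n$ does
\eqref{old} define an absolutely irreducible curve of genus $m(q_0+1)-1$.
\end{proposition}

\begin{proof}
For $q=8$ the element $\lambda$ has order $5$, and
$b=\lambda^2+\lambda+\lambda^{-1}+\lambda^{-2}=1$. Let $q\ge32$ and
$\theta=\lambda+\lambda^{-1}$. From $\lambda^{2q_0}=\lambda^{q+1}$ we get
$b^2=\theta^{q+1}$ and $b^{2q_0}=\theta^q+\theta$. Hence $b\ne 0$. Also $b\ne1$,
for otherwise $\theta^2+\theta=1$, which forces $\lambda^5=1$.

The polynomial $G^-$ has degree $q/2-1$ and does not vanish at $0$ or $1$. Its
roots are simple, because $X^{q_0+1}G^-(X)$ has derivative $X^{q_0}(1+X)^{q_0}$.
Thus $p(X)=(1+X^{q_0})/G^-(X)$ has exactly $q/2-1$ poles, all finite and simple.
By \eqref{lin} and \eqref{main}, $x^n/\Phi(T)=u+p(T)$ and
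$z^n/\Phi(T)=u+p(T)+1$. Multiplying, we obtain the identity of rational functions
$$
X^n/\Phi^2=p^2+p+X^{q_0+1}+X^{2q_0+1}.
$$
Suppose that \eqref{old} is absolutely irreducible. In its function field, the
element $V=b^{-1}(Y^m/\Phi+p)$ satisfies
$$
V^2+V=(b^{-1}+b^{-2})\,p+b^{-2}(X^{q_0+1}+X^{2q_0+1}).
$$
The right-hand side has $q/2-1$ simple poles and one pole of order $2q_0+1$, so
$K(X,V)$ has genus $q/2+q_0-1$ by \cite[III.7.8]{sti}. The field $K(X,Y)$ has odd
degree $m$ over $K(X,V)$. By the Hurwitz genus formula, its genus is at least
$m(q/2+q_0-2)+1$, which exceeds $m(q_0+1)-1$.
\end{proof}

\begin{remark}
The factor $b$ comes from a slip in the last computation of the proof of
\cite[Theorem 5.2]{gkt}. The coefficient given there as $b^{6-6q_0}$ equals
$b^{1-(2q_0-1)(q-2q_0+1)}=b^{5-6q_0}$. With this value, that computation also
gives the constant $1$.
\end{remark}

\end{document}
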